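\documentclass{article}

\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{nosep,label=\textit{\roman*})}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\step}[2]{\par\medskip\noindent\textbf{Step #1: #2.}\enspace}
\newcommand*{\defeq}{\coloneqq}
\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\Hol}{Hol}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
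\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand*{\dd}{\mathop{}\!\mathrm{d}}
\newcommand*{\tp}{\mathsf{T}}
\newcommand*{\expect}{\mathbb{E}}
\newcommand*{\prob}{\mathbb{P}}
\newcommand*{\SL}{\mathrm{SL}_2(\mathbb{R})}
\newcommand*{\UHP}{\mathbb{H}}
\newcommand*{\clUHP}{\overline{\mathbb{H}}_\infty}
\newcommand*{\sphere}{\mathbb{C}_\infty}
\newcommand*{\proj}{\mathscr{P}}
\newcommand*{\HBM}{\mathcal{B}}
\newcommand*{\Airyop}{\mathcal{H}_\beta}
\newcommand*{\dom}{\mathcal{I}}
\newcommand*{\lawto}{\xrightarrow[E\to\infty]{\mathrm{law}}}

\title{A short proof of the operator level soft edge to bulk transition\\ in \(\beta\)-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Painchaud and Paquette proved that the stochastic Airy operator, viewed as a canonical system, converges at high energy to the stochastic sine operator. The convergence holds for coefficient matrices, transfer matrices, Weyl--Titchmarsh functions and spectral measures. We give a short proof of all of these statements, for every \(\beta>0\). Variation of constants around the Airy functions turns the stochastic Airy equation into a driftless linear equation with Gaussian noise, whose limit is read off from the Riemann--Lebesgue lemma. The boundary condition of the sine operator then comes from the contraction of a Brownian motion on \(\SL\), with no analysis of the Airy operator near its turning point.
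\end{abstract}

\tableofcontents

\section{Introduction}

A \(\beta\)-ensemble is a system of \(N\) points on the real line with density proportional to
\[
\prod_{i<j}\abs{\lambda_i-\lambda_j}^\beta \prod_{i=1}^N e^{-\beta N V(\lambda_i)},
\]
where \(V\) is a confining potential and \(\beta>0\). Following a proposal of Edelman and Sutton~\cite{ES}, its local limits have been identified with the spectra of random differential operators. The stochastic Airy operator of Ram\'irez, Rider and Vir\'ag~\cite{RRV} governs the soft edge, and the stochastic sine operator of Valk\'o and Vir\'ag~\cite{VV17} governs the bulk.

Far from the edge, the first operator should look like the second. For the eigenvalues, this was shown in~\cite{VV09}. For the operators themselves, it is a theorem of Painchaud and Paquette~\cite{PP}, who compare them as canonical systems. Their proof rests on a quantitative coupling of the driving noises and, when \(\beta>2\), on asymptotics of the stochastic Airy function towards \(-\infty\). In this paper we prove their theorem without either ingredient.

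\paragraph{The two operators.}

Fix \(\beta>0\) and put \(\sigma\defeq 2/\sqrt\beta\). Given a standard Brownian motion \(B\), the \emph{stochastic Airy operator} is \(-\partial_x^2+x+\sigma B'(x)\) on \((0,\infty)\), with a Dirichlet condition at \(0\). As in~\cite{Minami}, this is made precise by setting
\begin{equation}\label{eq.Airyop}
\Airyop f \defeq -(f'-\sigma Bf)'-\sigma Bf'+xf
\end{equation}
whenever \(f\) and \(f'-\sigma Bf\) are locally absolutely continuous. This operator is a.s.\ limit point at infinity~\cite{Minami}: for no \(E\) are all solutions of \(\Airyop f=Ef\) square integrable.

The bulk operator is built from the hyperbolic Brownian motion \(\HBM\) that solves
\begin{equation}\label{eq.HBM}
\dd\HBM=\sigma\Im\HBM\dd W,\qquad \HBM(0)=i,
\end{equation}
where \(\Re W\) and \(\Im W\) are independent standard Brownian motions. Its limit \(\HBM(\infty)\) exists a.s.\ and is real. Let
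\[
R\defeq\frac{1}{2\Im\HBM}\begin{pmatrix}1&-\Re\HBM\\-\Re\HBM&\abs{\HBM}^2\end{pmatrix},
\qquad
J\defeq\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\qquad
\upsilon(t)\defeq-\log(1-t),
\]
and let \(\tilde R\defeq R\circ\upsilon\). The \emph{stochastic sine operator} is \(u\mapsto\tilde R^{-1}Ju'\) on \((0,1)\). Its boundary conditions are \(u(0)\parallel(1,0)\) and, when \(\beta>2\), \(u(1)\parallel(\HBM(\infty),1)\).

\paragraph{Canonical systems and main results.}

Both eigenvalue problems can be put in the following form.

\begin{definition}
A \emph{coefficient matrix} on \([a,b)\) is a locally integrable function \(H\colon[a,b)\to\mathbb{R}^{2\times2}\) that is positive semi-definite and nonzero almost everywhere. Its \emph{canonical system} is the equation \(Ju'=-zHu\), with spectral parameter \(z\in\mathbb{C}\).
\end{definition}

The \emph{sine system} has coefficient matrix \(\tilde R\) and the boundary conditions above. The \emph{Airy system} at energy \(E\) represents the operator \(2\sqrt E(\Airyop-E)\). It lives on \([0,\infty)\) and has coefficient matrix
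\begin{equation}\label{eq.H}
H_E\defeq\frac{1}{2\sqrt E}\,v_Ev_E^\tp
\qquad\text{with}\qquad
v_E\defeq\begin{pmatrix}E^{1/4}\mathrm{g}\\E^{-1/4}\mathrm{f}\end{pmatrix},
\end{equation}
where \(\mathrm f\) and \(\mathrm g\) solve \(\Airyop f=Ef\) with \(\mathrm f(0)=\mathrm g'(0)=1\) and \(\mathrm f'(0)=\mathrm g(0)=0\).

We compare the two systems using the time change of~\cite[Section~3.2]{PP}. For \(E>1\), set
\[
\begin{aligned}
\dom&\defeq[0,1), & c_E&\defeq1, & \tau_E&\defeq1-E^{-1/2}, & \varepsilon_E&\defeq0 &&\text{if }\beta\leq2,\\
\dom&\defeq[0,1], & c_E&\defeq1-E^{-1/2}, & \tau_E&\defeq1, & \varepsilon_E&\defeq E^{-1/2} &&\text{if }\beta>2.
\end{aligned}
\]
Let \(\eta_E\colon[0,1+\varepsilon_E)\to[0,\infty)\) be any \(\mathscr C^1\) bijection with positive derivative such that
\begin{equation}\label{eq.eta}
\eta_E(t)=E-E(1-c_Et)^2\qquad\text{for }0\leq t\leq\tau_E,
\end{equation}
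and put \(\tilde H_E\defeq\eta_E'\,(H_E\circ\eta_E)\). The next three statements are Theorem~1.2, Corollary~1.4 and Theorem~1.5 of~\cite{PP}. Limits as \(E\to\infty\) are taken along an arbitrary diverging sequence.

\begin{theorem}\label{thm.vague}
Let \(G_E(t)\defeq\int_0^t\tilde H_E\) and \(G(t)\defeq\int_0^t\tilde R\). Then \(G_E\to G\) in law, compactly on \(\dom\). In particular,
\[
\tilde H_E\lawto\tilde R
\]
in the vague topology on \(\dom\), that is, the topology generated by the maps \(H\mapsto\int_\dom\varphi H\) for \(\varphi\in\mathscr C_c(\dom)\).
\end{theorem}

Transfer matrices, Weyl--Titchmarsh functions and spectral measures are defined in Section~\ref{sec.CS}.

\begin{corollary}\label{cor.TM}
Let \(T_E\) and \(T\) be the transfer matrices of \(\tilde H_E\) and \(\tilde R\). Then \(T_E\to T\) in law, compactly on \(\dom\times\mathbb{C}\).
\end{corollary}

\begin{theorem}\label{thm.WT}
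The systems \(H_E\) and \(\tilde H_E\) have the same Weyl--Titchmarsh function \(m_E\). If \(m\) is that of the sine system, then
\[
m_E\lawto m
\]
compactly on the upper half-plane, jointly with the convergences in Theorem~\ref{thm.vague} and Corollary~\ref{cor.TM}. The spectral measures converge vaguely in law.
\end{theorem}

\begin{remark}
By the extended Skorokhod representation theorem~\cite[Corollary~6.12]{Kallenberg}, the Brownian motions driving the Airy systems and the sine system can then be coupled so that all these convergences hold almost surely. The coupling of~\cite{PP} is explicit and comes with rates, which our argument does not provide. We also do not reprove the auxiliary results of~\cite{PP} on asymptotics towards \(-\infty\) and on the law of the spectral weights. None of these is needed here.
\end{remark}

\subsection*{Discussion and related work}

\paragraph{The earlier proof.}

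To our knowledge, the only previous proof of these results is that of~\cite{PP}, whose strategy was adapted to the hard edge in~\cite{Painchaud}. There, solutions are written in polar coordinates, which obey nonlinear equations with a fast random phase. A stochastic integral involving this phase is coupled to a complex Brownian motion on a growing time interval, using concentration inequalities for discrete martingales. The errors are then carried through to the real and imaginary parts of \(\HBM\), and the oscillatory terms are removed by further averaging estimates. For \(\beta>2\), the boundary condition is found by a separate study of the square integrable solution.

We take from~\cite{PP} the formulation of the problem, the time change, and the picture of \(\tilde H_E\) as an average plus an oscillation. The noiseless solutions also appear there, as motivation for the time change. No lemma of~\cite{PP} is used below.

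\paragraph{Related work on diffusion limits of transfer matrices.}

Dividing out the noiseless evolution to obtain a diffusion limit is the method of Kritchevski, Valk\'o and Vir\'ag~\cite{KVV} for discrete random Schr\"odinger operators. Up to a change of basis and of time, our limiting equation~\eqref{eq.Y} is theirs at spectral parameter zero. Dumaz and Labb\'e~\cite{DL23} obtained an operator limit of this kind for a white noise potential, and in~\cite{DL26} they study Dirac operators with the same matrix noise through canonical systems. The passage from convergence of the noise to convergence of the solution is a very special case of the stability theory of~\cite{KP}. We prove it directly.

\paragraph{Related work on the boundary condition.}

That accumulated randomness can erase a distant boundary condition was exploited for eigenvalues in~\cite[Section~6.3]{VV09}, by showing that a phase becomes uniform; see also~\cite{KS}. Section~\ref{sec.WT} is in this spirit, but it works with Weyl--Titchmarsh functions and uses rotation invariance only for the limiting process. The contraction property used there, and the fractional moment argument of Section~\ref{sec.vague}, are familiar from the theory of products of random matrices~\cite{BL}.

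\subsection*{Outline of proof and organization of the paper}

\paragraph{Proof strategy.}

We express the solutions of the stochastic Airy equation in the basis of noiseless solutions. The matrix of coefficients \(Y_E\) solves \(\dd Y_E=\dd M_E\,Y_E\), where \(M_E\) is a Wiener integral of a \emph{deterministic} oscillating function. Since \(M_E\) is Gaussian, its limit is found by computing a covariance. Hence \(Y_E\) converges to a Brownian motion \(Y\) on \(\SL\), and \(\frac12Y^\tp Y\) turns out to be \(R\). This gives Theorem~\ref{thm.vague} on \([0,1)\). To reach \(t=1\) when \(\beta>2\), we apply the same convergence to the independent increments of \(Y_E\) over blocks of a fixed length.

For Theorem~\ref{thm.WT}, we cut the Airy system at a time \(L\) that does not depend on \(E\). Everything beyond the cut enters \(m_E(z)\) through a single point \(Y_E(L)^{-1}\cdot\zeta\) of the Riemann sphere, where \(\zeta\) is independent of \(Y_E(L)\). For large \(L\), the M\"obius map \(Y(L)^{-1}\) sends any independent point close to \(\HBM(\infty)\) with high probability. So the law of \(\zeta\) never has to be studied.

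\paragraph{Organization of the paper.}

Section~\ref{sec.CS} collects deterministic facts on canonical systems. Section~\ref{sec.setup} writes the two systems in terms of \(Y_E\) and \(Y\), and Section~\ref{sec.conv} shows that \(Y_E\) converges to \(Y\). Theorem~\ref{thm.vague} and Corollary~\ref{cor.TM} are proved in Section~\ref{sec.vague}, and Theorem~\ref{thm.WT} in Section~\ref{sec.WT}.

\paragraph{Notation and conventions.}

The open upper half-plane is \(\UHP\), and \(\clUHP\) is its closure in the Riemann sphere \(\sphere\). For nonzero \(u\in\mathbb{C}^2\) we write \(\proj u\defeq u_1/u_2\in\sphere\). An invertible matrix \(g\) acts on \(\sphere\) by \(g\cdot\proj u\defeq\proj(gu)\), and \(\SL\) preserves \(\clUHP\). The sphere carries the chordal metric
\[
d(\proj u,\proj\tilde u)\defeq\frac{\abs{\det(u,\tilde u)}}{\abs u\,\abs{\tilde u}}.
\]
We use \(\abs\cdot\) for the Euclidean norm and \(\norm\cdot\) for the operator norm, and \(I\) is the identity matrix. Compact convergence means uniform convergence on compact sets. Constants \(C\) may depend on \(\beta\) and change from line to line, but they never depend on \(E\).

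\section{Background on canonical systems}\label{sec.CS}

In this section, we state the standard facts from Weyl theory that we use, following~\cite{Remling}. We then show that transfer matrices depend continuously on the primitive of the coefficient matrix.

\subsection{Transfer matrices and Weyl--Titchmarsh functions}

Let \(H\) be a coefficient matrix on \([a,b)\). Its canonical system can be written \(u'=zJHu\). The \emph{transfer matrix} \(T_H(\cdot,z)\) is the matrix solution with \(T_H(a,z)=I\). It has determinant \(1\), because \(\tr JH=0\).

The system is \emph{limit point} if \(\int_a^b\tr H=\infty\). In that case, for each \(z\in\UHP\) there is a nonzero solution \(u\) with \(\int_a^bu^*Hu<\infty\), unique up to a scalar. Otherwise the system is \emph{limit circle}, and \(T_H\) extends continuously to \(b\). One then fixes a boundary condition \(\omega\in\mathbb{R}\cup\{\infty\}\) and lets \(u\) be a nonzero solution with \(\proj u(b)=\omega\). In both cases, the \emph{Weyl--Titchmarsh function} is \(m_H(z)\defeq\proj u(a)\). In the limit circle case, this reads
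\begin{equation}\label{eq.mLC}
m_H(z)=T_H(b,z)^{-1}\cdot\omega.
\end{equation}
If \(\eta\) is an increasing \(\mathscr C^1\) change of time, then \(u\mapsto u\circ\eta\) maps solutions for \(H\) to solutions for \(\eta'(H\circ\eta)\), and it preserves the initial value and the integral of \(u^*Hu\). Thus a time change does not affect \(m_H\).

We will use the following results; see~\cite[Chapter~3 and Theorems~5.6 and~7.3]{Remling}.
\begin{enumerate}[label=(W\arabic*),leftmargin=*]
\item\label{W.compact} The function \(m_H\) lies in the space \(\Hol(\UHP,\clUHP)\) of holomorphic maps \(\UHP\to\clUHP\). This space is compact and metrizable under compact convergence.
\item\label{W.disks} For \(z\in\UHP\), the Weyl disks \(T_H(t,z)^{-1}\cdot\clUHP\) decrease with \(t\) and contain \(m_H(z)\). In the limit point case, their intersection is \(\{m_H(z)\}\).
\item\label{W.measure} Every \(f\in\Hol(\UHP,\clUHP)\) other than the constant \(\infty\) has a unique representation
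\[
f(z)=\alpha_0+\alpha_1z+\int_{\mathbb{R}}\Bigl(\frac1{\lambda-z}-\frac{\lambda}{1+\lambda^2}\Bigr)\dd\mu(\lambda)
\]
with \(\alpha_0\in\mathbb{R}\), \(\alpha_1\geq0\) and \(\mu\) a positive measure. The map \(f\mapsto\mu\) is continuous for the vague topology. For \(f=m_H\), one calls \(\mu\) the \emph{spectral measure}.
\end{enumerate}

The constant \(\infty\) does not occur for our systems. Indeed, differentiation shows that the solution defining \(m_H(z)\) satisfies
\[
\Im(u_1\bar u_2)(a)=\Im(u_1\bar u_2)(t)+\Im z\int_a^tu^*Hu,
\]
and the first term on the right is nonnegative by~\ref{W.disks}. So \(m_H(z)\in\UHP\) unless \(Hu=0\) a.e., which would make \(u\) a constant vector in the kernel of \(H\). There is no such vector for \(\tilde R\), which is invertible, or for \(H_E\), since \(\mathrm f\) and \(\mathrm g\) are linearly independent.

\subsection{Convergence of transfer matrices}

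\begin{lemma}\label{lem.continuity}
Let \(H_n\) and \(H\) be integrable coefficient matrices on a compact interval \([0,b]\). Suppose that \(D_n(t)\defeq\int_0^t(H_n-H)\) tends to \(0\) uniformly. Then \(\int_0^b\varphi H_n\to\int_0^b\varphi H\) for all continuous \(\varphi\), and \(T_{H_n}\to T_H\) compactly on \([0,b]\times\mathbb{C}\).
\end{lemma}

\begin{proof}
By positivity, \(\int_0^b\norm{H_n}\leq\int_0^b\tr H+\tr D_n(b)\), which is bounded in \(n\). The first claim follows by integration by parts if \(\varphi\) is \(\mathscr C^1\), and then by uniform approximation in general.

Now restrict \(z\) to a compact set, and write \(U_n\defeq T_{H_n}(\cdot,z)\) and \(V\defeq T_H(\cdot,z)^{-1}\). These solve \(U_n'=zJH_nU_n\) and \(V'=-zVJH\). By Gronwall's inequality, their suprema and total variations on \([0,b]\) are bounded uniformly in \(n\) and \(z\). Since \((VU_n)'=zVJD_n'U_n\), an integration by parts gives
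\[
V(t)U_n(t)-I=zV(t)JD_n(t)U_n(t)-z\int_0^t\bigl(V'JD_nU_n+VJD_nU_n'\bigr).
\]
The right-hand side is \(O(\sup\norm{D_n})\). Multiplying on the left by \(T_H(t,z)\) finishes the proof.
\end{proof}

\section{The Airy and sine systems as matrix martingales}\label{sec.setup}

In this section, we write each coefficient matrix as a quadratic expression in a martingale on \(\SL\). The resulting formulas, \eqref{eq.GE} and~\eqref{eq.G}, are exact.

\subsection{Variation of constants in the stochastic Airy equation}

Let \(\phi_E\) be the vector \(v_E\) of~\eqref{eq.H} in the absence of noise. Since \(\Ai\Bi'-\Ai'\Bi=1/\pi\), it is given by
\begin{equation}\label{eq.phi}
\phi_E(x)=\pi\begin{pmatrix}
E^{1/4}\bigl(\Ai(-E)\Bi(x-E)-\Bi(-E)\Ai(x-E)\bigr)\\[2pt]
E^{-1/4}\bigl(\Bi'(-E)\Ai(x-E)-\Ai'(-E)\Bi(x-E)\bigr)
\end{pmatrix}.
\end{equation}

\begin{proposition}\label{prop.Z}
We have \(v_E=Z_E^\tp\phi_E\), where \(Z_E\) takes values in \(\SL\) and solves
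\begin{equation}\label{eq.Z}
\dd Z_E=-\sigma J\phi_E\phi_E^\tp Z_E\dd B,\qquad Z_E(0)=I.
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq.Airyop} and the product rule for \(Bv_E\), the equation \(\Airyop v_E=Ev_E\) becomes
\(\dd v_E'=(x-E)v_E\dd x+\sigma v_E\dd B\).
Let \(A\) be the matrix whose rows are \((v_E')^\tp\) and \(v_E^\tp\), and build \(\Phi\) from \(\phi_E\) in the same way. Then \(A(0)=\Phi(0)\), and
\[
\dd A=\begin{pmatrix}0&x-E\\1&0\end{pmatrix}A\dd x+\sigma\begin{pmatrix}1\\0\end{pmatrix}v_E^\tp\dd B,
\qquad
\dd\Phi=\begin{pmatrix}0&x-E\\1&0\end{pmatrix}\Phi\dd x.
\]
The Wronskians \(\det A\) and \(\det\Phi\) are constant, and equal to \(1\). Put \(Z_E\defeq\Phi^{-1}A\). The second row of \(A=\Phi Z_E\) says that \(v_E^\tp=\phi_E^\tp Z_E\). The drifts cancel in \(\dd Z_E\), and the first column of \(\Phi^{-1}\) is \(-J\phi_E\). This gives~\eqref{eq.Z}.
\end{proof}

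We now pass to logarithmic time. For \(s\geq0\), set
\[
k_E(s)\defeq\sqrt E\,e^{-s},\qquad
x_E(s)\defeq E-k_E(s)^2,\qquad
Y_E\defeq Z_E\circ x_E,\qquad
\psi_E\defeq\sqrt{k_E}\,(\phi_E\circ x_E).
\]
Also let \(S_E\defeq\frac12\log E\), the time at which \(k_E=1\). Since \(\dd x_E=2k_E^2\dd s\), the process
\(B_E(s)\defeq-\int_0^{x_E(s)}(2(E-x))^{-1/2}\dd B(x)\)
is a standard Brownian motion, and~\eqref{eq.Z} becomes
\begin{equation}\label{eq.YE}
\dd Y_E=\dd M_E\,Y_E,\quad Y_E(0)=I,
\qquad\text{where}\qquad
M_E(s)\defeq\sqrt2\,\sigma\int_0^sJ\psi_E\psi_E^\tp\dd B_E.
\end{equation}
By~\eqref{eq.eta}, \(\eta_E(t)=x_E(\upsilon(c_Et))\) for \(t\leq\tau_E\), and \(\upsilon(c_E\tau_E)=S_E\). Changing variables in \(G_E(t)=\int_0^{\eta_E(t)}H_E\) therefore gives
\begin{equation}\label{eq.GE}
G_E(t)=\int_0^{\upsilon(c_Et)}e^{-s}\,Y_E^\tp\psi_E\psi_E^\tp Y_E\dd s\qquad\text{for }t\leq\tau_E.
\end{equation}

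All of the fast oscillation is now carried by the deterministic vector \(\psi_E\). We describe it using the matrices
\[
P\defeq\begin{pmatrix}1&0\\0&-1\end{pmatrix}\qquad\text{and}\qquad Q\defeq\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
which satisfy \(JP=Q\) and \(JQ=-P\).

\begin{lemma}\label{lem.psi}
Let \(\theta_E\defeq\frac23(E^{3/2}-k_E^3)\). Uniformly in \(E>1\) and \(s\geq0\),
\begin{equation}\label{eq.psi}
2\psi_E\psi_E^\tp=I-(\cos2\theta_E)P+(\sin2\theta_E)Q+O(1\wedge k_E^{-3}).
\end{equation}
In particular, \(\psi_E\) is uniformly bounded. Moreover, if \(r_n\geq0\) and \(S_{E_n}-r_n\to\infty\), then for every \(\ell>0\), every integer \(j\neq0\) and every continuous \(\varphi\),
\begin{equation}\label{eq.RL}
\int_0^\ell\varphi(s)\,e^{ij\theta_{E_n}(r_n+s)}\dd s\longrightarrow0.
\end{equation}
\end{lemma}

\begin{proof}
With \(\chi\defeq\frac23k^3-\frac\pi4\), the classical asymptotics~\cite[\S9.7(ii)]{DLMF} are
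\[
\begin{aligned}
\sqrt{\pi k}\,\bigl(\Ai(-k^2),\Bi(-k^2)\bigr)&=(\cos\chi,-\sin\chi)+O(1\wedge k^{-3})&&\text{for }k>0,\\
\sqrt{\pi/k}\,\bigl(\Ai'(-k^2),\Bi'(-k^2)\bigr)&=(\sin\chi,\cos\chi)+O(k^{-3})&&\text{for }k\geq1.
\end{aligned}
\]
Insert these in~\eqref{eq.phi}, at \(k=\sqrt E\) and at \(k=k_E(s)\leq\sqrt E\). The addition formulas give \(\psi_E=(\sin\theta_E,\cos\theta_E)^\tp+O(1\wedge k_E^{-3})\), and~\eqref{eq.psi} follows.

Next, \(\theta_{E_n}(r_n+s)\) is a constant minus \(\frac23k_{E_n}(r_n)^3e^{-3s}\), and \(k_{E_n}(r_n)=e^{S_{E_n}-r_n}\to\infty\). So~\eqref{eq.RL} is the Riemann--Lebesgue lemma in the variable \(e^{-3s}\).
\end{proof}

\subsection{Identification of the sine system}

Let \(w_0,w_1,w_2\) be independent standard Brownian motions, and let \(Y\) solve
\begin{equation}\label{eq.Y}
\dd Y=\dd M\,Y,\quad Y(0)=I,
\qquad\text{where}\qquad
M\defeq\frac\sigma2\bigl(\sqrt2\,w_0J+w_1P+w_2Q\bigr).
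\end{equation}

\begin{proposition}\label{prop.Y}
The process \(Y\) takes values in \(\SL\), and it has the following properties.
\begin{enumerate}
\item The process \(\HBM\defeq Y^{-1}\cdot i\) solves~\eqref{eq.HBM} for some \(W\), and the corresponding matrix \(R\) is \(\frac12Y^\tp Y\).
\item For every rotation \(O\), the process \(OYO^{-1}\) has the law of \(Y\).
\item As \(s\to\infty\), \(\norm{Y(s)}\to\infty\) a.s. For \(0<\gamma\leq1\), \(\expect\norm{Y(s)}^{2\gamma}\leq2e^{2\gamma(1+\gamma)s/\beta}\).
\end{enumerate}
\end{proposition}

\begin{proof}
Identify \(\mathbb{R}^2\) with \(\mathbb{C}\), and put \(w\defeq w_1+iw_2\). Then \(J\) is multiplication by \(i\), and \(w_1P+w_2Q\) is the map \(\xi\mapsto w\bar\xi\). Conjugation by the rotation of angle \(\alpha\) replaces \(w\) with \(e^{2i\alpha}w\), which proves \textit{ii)}.

The columns \(p\) and \(q\) of \(Y\) start at \(1\) and \(i\), and both solve
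\[
\dd\xi=\frac\sigma2\bigl(i\sqrt2\,\xi\dd w_0+\bar\xi\dd w\bigr).
\]
By It\^o's formula, \(\dd(\bar pq)=\sigma\Re(pq\dd\bar w)+\sigma^2\Re(\bar pq)\dd s\) is real. Hence \(\det Y=\Im(\bar pq)\equiv1\). Inverting \(Y\), we find \(\HBM=-\bar q/\bar p\). It follows that
\[
\Im\HBM=\abs p^{-2}
\qquad\text{and}\qquad
Y^\tp Y=\abs p^2\begin{pmatrix}1&\Re(q/p)\\\Re(q/p)&\abs{q/p}^2\end{pmatrix}=2R.
\]
As \(\langle w,w\rangle=0\), we have \(\dd\langle p,p\rangle=-\frac{\sigma^2}2p^2\dd s\) and \(\dd\langle p,q\rangle=-\frac{\sigma^2}2pq\dd s\). The second order terms in \(\dd(q/p)\) therefore cancel, leaving
\[
\dd(q/p)=\frac\sigma2\,\frac{p\bar q-\bar pq}{p^2}\dd w=-\frac{i\sigma}{p^2}\dd w.
\]
Thus \(\dd\HBM=\sigma\Im\HBM\dd W\) with \(\dd W\defeq-i(p/\bar p)\dd\bar w\). By L\'evy's characterization, \(\Re W\) and \(\Im W\) are independent standard Brownian motions. This proves \textit{i)}.

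The imaginary part of~\eqref{eq.HBM} is solved by
\begin{equation}\label{eq.GBM}
\abs{p(s)}^{-2}=\Im\HBM(s)=\exp\bigl(\sigma\Im W(s)-2s/\beta\bigr).
\end{equation}
So \(\abs{p(s)}\to\infty\) a.s., and \(\expect\abs{p(s)}^{2\gamma}=e^{2\gamma(1+\gamma)s/\beta}\). By \textit{ii)} with \(O=J\), the variables \(\abs{q(s)}\) and \(\abs{p(s)}\) have the same law. Since \(\abs p^{2\gamma}\leq\norm Y^{2\gamma}\leq\abs p^{2\gamma}+\abs q^{2\gamma}\), we obtain \textit{iii)}.
\end{proof}

From now on the sine system is built from this \(\HBM\). Then \(G\), \(T\) and \(m\) are functions of \(Y\), and
\begin{equation}\label{eq.G}
G(t)=\frac12\int_0^{\upsilon(t)}e^{-s}\,Y^\tp Y\dd s.
\end{equation}
Because \(\HBM\) is a.s.\ bounded, \eqref{eq.GBM} shows that \(\int_0^1\tr\tilde R\) is finite exactly when
\[
\int_0^\infty\exp\bigl((2/\beta-1)s-\sigma\Im W(s)\bigr)\dd s<\infty.
\]
We recover the known dichotomy: the sine system is a.s.\ limit circle if \(\beta>2\), and a.s.\ limit point if \(\beta\leq2\). For \(\beta=2\), this uses that \(\Im W\) spends an infinite amount of time below \(0\).

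\section{Convergence of the matrix martingales}\label{sec.conv}

In this section, we show that \(Y_E\) converges to \(Y\). We allow the process to be restarted at a later time, as this will be useful in Section~\ref{sec.vague}. For \(r,s\geq0\), let
\[
Y_E^r(s)\defeq Y_E(r+s)Y_E(r)^{-1}
\qquad\text{and}\qquad
M_E^r(s)\defeq M_E(r+s)-M_E(r).
\]
Then \(\dd Y_E^r=\dd M_E^r\,Y_E^r\) and \(Y_E^r(0)=I\). In particular, \(Y_E^r(s)\) depends only on the increments of \(B_E\) in \([r,r+s]\).

We first record the usual error bound for the Euler scheme. What matters is that the constant depends only on the size of the coefficients, and not on how fast they oscillate.

\begin{lemma}\label{lem.Euler}
Let \(N\) be \(M\) or one of the processes \(M_E^r\), and let \(X\) solve \(\dd X=\dd N\,X\) with \(X(0)=I\). For \(0<h\leq1\), define \(X^h\) by \(X^h(0)=I\) and
\[
X^h(s)=\bigl(I+N(s)-N(jh)\bigr)X^h(jh)\qquad\text{for }jh\leq s\leq(j+1)h.
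\]
For each \(\ell>0\) there is a constant \(C\), depending only on \(\beta\) and \(\ell\), such that
\[
\expect\sup_{s\leq\ell}\norm{X(s)}^2\leq C
\qquad\text{and}\qquad
\expect\sup_{s\leq\ell}\norm{X(s)-X^h(s)}^2\leq Ch.
\]
\end{lemma}

\begin{proof}
The integrands that define \(N\) are uniformly bounded, by Lemma~\ref{lem.psi}. So Doob's inequality and the It\^o isometry give, for every progressively measurable matrix process \(V\),
\begin{equation}\label{eq.Doob}
\expect\sup_{t\leq s}\norm[\Big]{\int_0^t\dd N\,V}^2\leq C\int_0^s\expect\norm{V(t)}^2\dd t.
\end{equation}
The first bound follows by localization and Gronwall's inequality. Write \(\underline s\defeq h\lfloor s/h\rfloor\). Using~\eqref{eq.Doob} again, \(\expect\norm{X(s)-X(\underline s)}^2\leq Ch\) for \(s\leq\ell\). Now
\[
X(s)-X^h(s)=\int_0^s\dd N(t)\,\bigl(X(t)-X(\underline t)+X(\underline t)-X^h(\underline t)\bigr).
\]
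Hence the finite quantity \(e(s)\defeq\expect\sup_{t\leq s}\norm{X(t)-X^h(t)}^2\) satisfies \(e(s)\leq C\int_0^s(h+e(t))\dd t\). Gronwall's inequality gives the second bound.
\end{proof}

\begin{proposition}\label{prop.conv}
If \(r_n\geq0\) and \(S_{E_n}-r_n\to\infty\), then \(Y_{E_n}^{r_n}\to Y\) in law, compactly on \([0,\infty)\). In particular, \(Y_E\to Y\) in law as \(E\to\infty\).
\end{proposition}

\begin{proof}
Write \(M_n\defeq M_{E_n}^{r_n}\) and \(\vartheta_n(s)\defeq\theta_{E_n}(r_n+s)\). It is enough to work on a fixed interval \([0,\ell]\).

\step{1}{Convergence of the noise}
By~\eqref{eq.YE} and~\eqref{eq.psi}, \(M_n\) is the Wiener integral of a deterministic function of the form
\[
\frac\sigma2\Bigl(\sqrt2\,J-(\sqrt2\sin2\vartheta_n)P-(\sqrt2\cos2\vartheta_n)Q\Bigr)+o(1),
\]
where the error is uniform on \([0,\ell]\). By~\eqref{eq.RL}, the Gram matrix in \(L^2[0,s]\) of the three functions \(1\), \(\sqrt2\sin2\vartheta_n\) and \(\sqrt2\cos2\vartheta_n\) tends to \(s\) times the identity. So the covariance of \(M_n(s)\) tends to that of \(M(s)\), for every \(s\). These processes are centered and Gaussian with independent increments, so their finite-dimensional distributions converge. Finally, \(\expect\norm{M_n(s)-M_n(t)}^4\leq C\abs{s-t}^2\), which gives tightness by Kolmogorov's criterion. Thus \(M_n\to M\) in law, uniformly on \([0,\ell]\).

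\step{2}{Convergence of the solutions}
For fixed \(h\), the path \(X^h\) in Lemma~\ref{lem.Euler} is a continuous function of the path \(N\). So the Euler scheme driven by \(M_n\) converges in law to the one driven by \(M\). As \(h\to0\), these schemes approach \(Y_{E_n}^{r_n}\) and \(Y\) in \(L^2\), uniformly in \(n\). The result follows by exchanging the two limits~\cite[Theorem~3.2]{Billingsley}.
\end{proof}

\section{Convergence of the coefficient and transfer matrices}\label{sec.vague}

Proposition~\ref{prop.conv} controls the Airy system on compact subsets of \([0,1)\). In this section, we first show that no mass accumulates at \(1\) when \(\beta>2\). We then prove Theorem~\ref{thm.vague} and Corollary~\ref{cor.TM}.

\subsection{The mass near the right endpoint}

\begin{proposition}\label{prop.tail}
Suppose that \(\beta>2\). There are \(\gamma\in(0,1)\) and \(\ell,C>0\) such that, for all \(E>1\) and \(0\leq L\leq S_E\),
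\[
\expect\biggl[\Bigl(\int_L^{S_E}e^{-s}\norm{Y_E(s)}^2\dd s\Bigr)^\gamma\biggr]\leq C\,2^{-L/\ell}.
\]
\end{proposition}

\begin{proof}
Choose \(\gamma\in(0,1)\) with \(2(1+\gamma)<\beta\). By Proposition~\ref{prop.Y}~\textit{iii)}, we can fix \(\ell\) so large that \(e^{-\gamma\ell}\,\expect\norm{Y(\ell)}^{2\gamma}<\frac12\). Put
\[
\rho_E(r)\defeq e^{-\gamma\ell}\,\expect\norm{Y_E^r(\ell)}^{2\gamma}.
\]
By Lemma~\ref{lem.Euler}, the variables \(\norm{Y_E^r(\ell)}^{2\gamma}\) are bounded in \(L^{1/\gamma}\). So they are uniformly integrable, and \(\rho_E(r)\leq C\) for all \(E\) and \(r\). Moreover, there is a \(D>0\) such that \(\rho_E(r)\leq\frac12\) whenever \(r\leq S_E-D\). Otherwise we would have \(\rho_{E_n}(r_n)>\frac12\) along a sequence with \(S_{E_n}-r_n\to\infty\), and Proposition~\ref{prop.conv} would contradict the choice of \(\ell\).

Let \(j\geq0\) be an integer with \(j\ell\leq S_E\). For \(0\leq s\leq\ell\),
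\[
\norm{Y_E(j\ell+s)}\leq\norm{Y_E^{j\ell}(s)}\prod_{i=0}^{j-1}\norm{Y_E^{i\ell}(\ell)},
\]
and the factors depend on disjoint increments of \(B_E\). Using independence, and Lemma~\ref{lem.Euler} for the first factor, we get
\[
\expect\biggl[\Bigl(\int_{j\ell}^{(j+1)\ell}e^{-s}\norm{Y_E(s)}^2\dd s\Bigr)^\gamma\biggr]
\leq C\prod_{i=0}^{j-1}\rho_E(i\ell)\leq C\,2^{-j}.
\]
The last step holds because at most \(1+D/\ell\) of the numbers \(\rho_E(i\ell)\) exceed \(\frac12\). Since \(y\mapsto y^\gamma\) is subadditive, summing over \(\lfloor L/\ell\rfloor\leq j\leq S_E/\ell\) proves the claim.
\end{proof}

\subsection{Vague convergence and convergence of solutions}

The following joint statement contains Theorem~\ref{thm.vague} and Corollary~\ref{cor.TM}.

\begin{theorem}\label{thm.joint}
As \(E\to\infty\), \((Y_E,G_E,T_E)\to(Y,G,T)\) in law, for compact convergence on \([0,\infty)\), \(\dom\) and \(\dom\times\mathbb{C}\) respectively. Jointly with this, \(\tilde H_E\to\tilde R\) vaguely on \(\dom\).
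\end{theorem}

\begin{proof}
By Lemma~\ref{lem.continuity}, both the transfer matrix and the coefficient matrix (with the vague topology) are continuous functions of the primitive. It therefore suffices to treat the pair \((Y_E,G_E)\). By Proposition~\ref{prop.conv} and Skorokhod's representation theorem, we may assume that \(Y_E\to Y\) compactly a.s. On \([0,\tau_E]\), the function \(G_E\) is determined by \(Y_E\) through~\eqref{eq.GE}.

\step{1}{Convergence away from the endpoint}
We claim that a.s., compactly in \(L\geq0\),
\[
\int_0^Le^{-s}\,Y_E^\tp\psi_E\psi_E^\tp Y_E\dd s\longrightarrow\frac12\int_0^Le^{-s}\,Y^\tp Y\dd s.
\]
Since \(\psi_E\) is bounded, we may replace \(Y_E\) by \(Y\) on the left. For each \(L\), the claim then follows from~\eqref{eq.psi} and~\eqref{eq.RL}. The convergence is compact because the integrands are locally bounded, uniformly in \(E\).

As \(c_E\to1\) and \(\tau_E\to1\), formulas~\eqref{eq.GE} and~\eqref{eq.G} now show that \(G_E\to G\) uniformly on \([0,t_0]\) a.s., for every \(t_0<1\). This settles the case \(\beta\leq2\).

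\step{2}{Convergence up to the endpoint}
Let \(\beta>2\), so that \(\tau_E=1\). By~\eqref{eq.GE},
\[
\sup_{t_0\leq t\leq1}\norm{G_E(t)-G_E(t_0)}\leq C\int_{\upsilon(c_Et_0)}^{S_E}e^{-s}\norm{Y_E(s)}^2\dd s.
\]
By Proposition~\ref{prop.tail}, the right-hand side tends to \(0\) in probability as \(E\to\infty\) and then \(t_0\uparrow1\). The limit \(G\) is a.s.\ continuous at \(1\), since the sine system is limit circle. Together with Step~1, this gives \(G_E\to G\) uniformly on \([0,1]\) in probability.
\end{proof}

\section{Convergence of the Weyl--Titchmarsh functions}\label{sec.WT}

In this section, we prove Theorem~\ref{thm.WT}. The Weyl--Titchmarsh functions are automatically tight, so the task is to identify their limit. We first show that \(Y(L)^{-1}\) forgets its argument when \(L\) is large, and then we apply this to the far part of the Airy system.

\subsection{Contraction of the Riemann sphere}

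\begin{lemma}\label{lem.contraction}
For each \(L\in\mathbb{N}\), let \(\zeta_L\) be a random point of \(\sphere\) that is independent of \(Y(L)\). Then \(Y(L)^{-1}\cdot\zeta_L\to\HBM(\infty)\) in probability as \(L\to\infty\).
\end{lemma}

\begin{proof}
Put \(g\defeq Y(L)^{-1}\). Then \(\norm g=\norm{Y(L)}\), because \(\det g=1\), and \(g\cdot i=\HBM(L)\to\HBM(\infty)\). By independence, it suffices to show that \(d(g\cdot\zeta,g\cdot i)\to0\) in probability, uniformly over deterministic \(\zeta\in\sphere\).

Write \(\zeta=\proj u\) with \(\abs u=1\). After multiplying \(u\) by \(i\) if necessary, we have \(\abs{\Re u}\geq1/\sqrt2\). Let \(e\defeq\Re u/\abs{\Re u}\) and \(\tilde u\defeq(i,1)^\tp\). Since \(g\) is real, \(\abs{gu}\geq\abs{ge}/\sqrt2\) and \(\abs{g\tilde u}^2=\tr(g^\tp g)\geq\norm g^2\). Therefore
\[
d(g\cdot\zeta,g\cdot i)=\frac{\abs{\det(u,\tilde u)}}{\abs{gu}\,\abs{g\tilde u}}\leq\frac{2}{\norm g\,\abs{ge}}.
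\]
By Proposition~\ref{prop.Y}~\textit{ii)}, the law of \((\norm g,\abs{ge})\) is the same for all real unit vectors \(e\). We may thus take \(e\) uniform on the circle and independent of \(g\). Let \(U\) be the angle between \(e\) and a direction in which \(g\) attains its norm. Then \(U\) is uniform and independent of \(g\), and \(\abs{ge}\geq\norm g\abs{\cos U}\). Hence, for \(\delta>0\),
\[
\prob\bigl[d(g\cdot\zeta,g\cdot i)>\delta\bigr]\leq\prob\bigl[\norm{Y(L)}^2\abs{\cos U}<2/\delta\bigr].
\]
This bound does not depend on \(\zeta\), and it tends to \(0\) because \(\norm{Y(L)}\to\infty\) a.s.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem~\ref{thm.WT}]
Invariance under the time change was checked in Section~\ref{sec.CS}. By Theorem~\ref{thm.joint} and~\ref{W.compact}, the quadruples \((Y_E,G_E,T_E,m_E)\) are tight along our sequence. Pass to any subsequence along which they converge in law, and call the limit \((Y,G,T,m_*)\). We must show that \(m_*=m\) a.s. Both functions are continuous, so it is enough to prove that \(m_*(z)=m(z)\) a.s.\ for each fixed \(z\in\UHP\).

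\step{1}{Cutting the Airy system}
Fix \(L\in\mathbb{N}\), and take \(E\) large enough that \(S_E\geq L\). Let \(t_L\defeq1-e^{-L}\) and \(a\defeq x_E(L)=\eta_E(t_L/c_E)\). We claim that the point
\begin{equation}\label{eq.zeta}
\zeta_{E,L}\defeq\bigl(Y_E(L)\,T_E(t_L/c_E,z)\bigr)\cdot m_E(z)
\end{equation}
lies in \(\clUHP\) and is independent of \(Y_E(L)\).

To see this, write \(F\defeq Y_E(L)=Z_E(a)\), and on \([a,\infty)\) define
\[
\hat Z\defeq Z_EF^{-1}
\qquad\text{and}\qquad
\hat H\defeq\frac1{2\sqrt E}\,\hat Z^\tp\phi_E\phi_E^\tp\hat Z.
\]
The process \(\hat Z\) solves the equation in~\eqref{eq.Z}, started from \(I\) at time \(a\). So \(\hat H\) is a function of the increments of \(B\) after \(a\), and it is independent of \(F\). By Proposition~\ref{prop.Z}, \(H_E=F^\tp\hat HF\) on \([a,\infty)\). In particular \(\hat H\) is limit point, because \(H_E\) is.

Let \(u\) be the solution of the Airy system that defines \(m_E(z)\), and put \(\hat u\defeq Fu\). Since \(FJF^\tp=J\), we have \(\hat u'=zJ\hat H\hat u\) on \([a,\infty)\). Also, \(\hat u^*\hat H\hat u=u^*H_Eu\) is integrable. Hence \(\proj\hat u(a)=m_{\hat H}(z)\). On the other hand, \(\hat u(a)=F\,T_E(t_L/c_E,z)\,u(0)\), so \(\proj\hat u(a)=\zeta_{E,L}\). Thus \(\zeta_{E,L}=m_{\hat H}(z)\), which proves the claim.

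\step{2}{Letting \(E\to\infty\)}
The right-hand side of~\eqref{eq.zeta} is jointly continuous in \((Y_E,T_E,m_E,c_E)\), and \(c_E\to1\). So \((Y_E(L),\zeta_{E,L})\) converges in law to \((Y(L),\zeta_L)\), where
\[
\zeta_L\defeq\bigl(Y(L)\,T(t_L,z)\bigr)\cdot m_*(z).
\]
Independence and membership in a closed set are preserved by limits in law. We have therefore shown that, for every \(L\in\mathbb{N}\),
\begin{equation}\label{eq.key}
T(t_L,z)\cdot m_*(z)=Y(L)^{-1}\cdot\zeta_L,
\qquad\text{with \(\zeta_L\in\clUHP\) independent of \(Y(L)\).}
\end{equation}

\step{3}{Letting \(L\to\infty\)}
Suppose first that \(\beta\leq2\). The right-hand side of~\eqref{eq.key} lies in \(\clUHP\), so a.s.\ \(m_*(z)\) belongs to the Weyl disk \(T(t_L,z)^{-1}\cdot\clUHP\) for every \(L\). The sine system is limit point, and~\ref{W.disks} gives \(m_*(z)=m(z)\).

Suppose now that \(\beta>2\). The left-hand side of~\eqref{eq.key} tends a.s.\ to \(T(1,z)\cdot m_*(z)\). By Lemma~\ref{lem.contraction}, the right-hand side tends in probability to \(\HBM(\infty)\). Hence a.s.
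\[
m_*(z)=T(1,z)^{-1}\cdot\HBM(\infty),
\]
which is \(m(z)\) by~\eqref{eq.mLC}.

Every subsequential limit thus has the law of \((Y,G,T,m)\), and the whole sequence converges. Since \(m_E\) and \(m\) take values in \(\UHP\), the vague convergence of the spectral measures follows from~\ref{W.measure}.
\end{proof}

\end{document}
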